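\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \underline{#1}\par\nobreak}

\begin{document}
\title[One component regularity in $L^3_xL^\infty_t$]{Critical one component regularity for the 3-D Navier-Stokes system in $L^3_xL^\infty_t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

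\begin{abstract}
Let $v$ be a finite energy solution of the 3-D Navier-Stokes system with a finite first singular time $T^\star$. We prove that, for any unit vector $e$ and any $t_0<T^\star$, the function $x\mapsto\sup_{t_0<t<T^\star}|(v(t,x)|e)_{\R^3}|$ does not belong to $L^3(\R^3)$. This criterion is isotropic and scaling invariant. It involves no derivative, no smallness, and no Lorentz or Besov refinement.
\end{abstract}
\maketitle

\section{Introduction}

We ask how much must be known about a single component of the velocity in order to exclude singularities for the incompressible Navier-Stokes system
\[
(NS)\qquad \pa_tv+v\cdot\na v-\Delta v+\na\Pi=0,\qquad \dive v=0,\qquad v|_{t=0}=v_0
\]
in $\R^3$. The system is invariant under $v\mapsto\la v(\la^2t,\la x)$. By \cite{FK}, a divergence free $v_0\in H^{\frac12}(\R^3)$ generates a unique maximal solution, which is smooth for positive times and satisfies the energy equality. Its lifespan is denoted by $T^\star$. For the whole velocity, we have the criterion of Ladyzhenskaya, Prodi and Serrin, whose endpoint $q=3$ is due to Escauriaza, Seregin and \v Sver\'ak \cite{ESS}.

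\begin{thm}\label{LPS}
If $T^\star<\infty$, then $v\notin L^p(]t_0,T^\star[;L^q)$ whenever $t_0<T^\star$, $\frac2p+\frac3q=1$ and $3\le q\le\infty$.
\end{thm}

Since the work of Neustupa and Penel \cite{NP}, it has been asked whether one component $v^3$ may replace $v$ in such statements. Scaling invariant criteria were first found in spaces with derivatives. Chemin and Zhang \cite{CZ} treated $v^3\in L^p_t\dot H^{\frac12+\frac2p}$ for $4<p<6$. This was extended to $2\le p<\infty$ in \cite{CZZ,HLLZ}, and recently to $L^p_t\dot B^{\frac12+\frac2p}_{2,\infty}$ in \cite{LYZ,GXZ}; see \cite{CGZ} for $p=\infty$. Liu and Zhang \cite{LZ} combined the Serrin norm of $v^3$ with an anisotropic Besov norm of arbitrarily small order, and pointed out that they could not reach order zero.

At order zero, Chae and Wolf \cite{CW} proved regularity when $v^3\in L^p_tL^q_x$ with $\frac2p+\frac3q<1$. Wang, Wu and Zhang \cite{WWZ} reached $\frac2p+\frac3q=1$, with the Lorentz space $L^{p,1}$ in time. A criterion of Guo, Wang and Xiong in $\widetilde L^p_t\dot B^0_{q,1}$ is reported in \cite{GXZ}. These two critical hypotheses make the contributions of the dyadic scales summable, which a Lebesgue norm does not do.

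Our main result is a criterion in an isotropic, scaling invariant Lebesgue space.

\begin{thm}\label{main}
Let $v$ be the maximal solution of $(NS)$ associated with a divergence free $v_0\in H^{\frac12}(\R^3)$. If $T^\star<\infty$, then for any unit vector $e$ and any $t_0\in]0,T^\star[$,
\begin{equation}\label{crit}
\int_{\R^3}\ \sup_{t_0<t<T^\star}\bigl|(v(t,x)|e)_{\R^3}\bigr|^3\,dx=\infty .
\end{equation}
\end{thm}

\begin{rmk}\rm
By weak-strong uniqueness, a Leray solution with the strong energy inequality is smooth on $]0,T]$ as soon as $|v^3(t,x)|\le g(x)$ on $]0,T[\times\R^3$ for some $g\in L^3$. For a strong solution, Theorem \ref{main} also shows that the scaling invariant norm $\|\pa_tv^3\|_{L^1(]t_0,T^\star[;L^3)}$ is infinite at a blow-up.
\end{rmk}

\begin{rmk}\rm
In \eqref{crit} the supremum in time is inside the integral, and the proof uses this order. We do not settle the one component problem in $L^\infty_tL^3_x$, nor in $L^p_tL^q_x$ with $\frac2p+\frac3q=1$.
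\end{rmk}

The proof borrows the one dimensional heat kernel of \cite{CW}, applied to the energy of horizontal planes as in \cite{WWZ}, and the cancellation in the estimate of $\nh v$ from \cite{KZ}. We also test the pressure equation against a regularization of $|x_\h|$, in the spirit of Seregin and \v Sver\'ak \cite{SS}. There are two new points. The first is a one component regularity criterion with an explicit polynomial threshold; for qualitative ones, see \cite{KRZ,KN}. The second is that this criterion provides regular slabs near any height, from which the third equation of $(NS)$ carries bounds on the pressure to the singular height.

We end this section with notations. We write $x=(x_\h,x_3)$, $v=(v^\h,w)$, $\Pi=\sum R_iR_j(v^iv^j)$, and $L^b_\h$ for $L^b(\R^2)$ at a fixed height. Slabs and cylinders are
\[
S_\la(z)=\R^2\times]z-\la,z+\la[,\qquad Q_\la(t,z)=[t-\la^2,t]\times S_\la(z),
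\]
and the center is omitted when it is the origin. The heat kernel on $\R$ is $\Gamma(\tau,z)$. We write $X\les Y$ for $X\le CY$. No constant, and no exponent denoted by $C$, depends on the large parameter $N$ introduced below.

\section{Strategy of the proof of Theorem \ref{main}}

We argue by contradiction. After a rotation, a time translation and a scaling, we may assume that $e=e_3$, that $T^\star=2$, that $v\in C([0,2[;H^k)$ for all $k$, and that
\[
|w(t,x)|\le g(x),\qquad M=\|g\|_{L^3}<\infty .
\]
Constants may depend on $M$, and $C_0$ denotes constants which depend on $v$. We shall use
\[
U(t,z)=\|v(t,\cdot,z)\|_{L^2_\h}^2,\qquad Z(t,z)=\|\nh v(t,\cdot,z)\|_{L^2_\h}^2,
\]
and the localized energies
\[
U_\rho(t,x)=\int_{|y_\h-x_\h|<\rho}|v(t,y_\h,x_3)|^2dy_\h,\qquad
m(\rho)=\sup_{x}\int_{-1}^0\!\int_{|z-x_3|<1}U_\rho(t,x_\h,z)\,dz\,dt .
\]
The last one is only used for translated and rescaled solutions.

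We do not try to bound $U$ uniformly. We show that it stays below a specific power of $N$ across $N$ dyadic scales. At one of these scales the relevant part of $g$ has norm about $N^{-1/3}$, and this will stop the growth of $Z$. Throughout, $N$ is a sufficiently large integer and
\[
E=N^{51/10},\qquad A=E^{1/2}.
\]
We write $X\lea Y$ if $X\le C_\delta E^\delta Y$ for every $\delta>0$.

\begin{defi}\rm
A smooth solution is \emph{admissible} on a time interval $I$ if $U\le E$ on $I\times\R$, if $\int_{Q}|\na v|^2\le4E\la$ for every $Q=Q_\la(t,z)\subset I\times\R^3$, and if $|w|\le g$ for a function $g(x)$ with $\|g\|_{L^3}\le M$.
\end{defi}

This notion is invariant under translations and scaling. The first step is the following proposition, proved in Section \ref{S3}.

\begin{prop}\label{P1}
Let $0<\eps<1$ and $\La=E^{\frac12+\eps}$. Let $v$ be admissible on $[-\La^2,0]$. Assume that on $Q_\La$
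\[
Z\le4,\qquad U_\La\le a^2,\qquad \|w(t)\|_{L^3(S_\La)}\le B,
\]
where $1\le a\le A$ and $B^6a\le E^{-8\eps}$. Then $Z(0,0)<1$, provided $N$ is large in terms of $\eps$ and $M$.
\end{prop}

The next two propositions are proved in Section \ref{S4}. The first one says that the energy, averaged in time, cannot concentrate in small discs.

\begin{prop}\label{P2}
Let $v$ be admissible on $[-E^{3/2},0]$, and let $\|w(t)\|_{L^3(S_E(z))}\le B\les1$ for all $z$ and all $t\in[-1,0]$. If $1\le\rho\le R\le\Theta\le E/R$, then
\begin{equation}\label{virial}
\frac{m(\rho)}\rho\lea\frac{m(R)}R+\Theta+BR^{7/3}+B\Theta^{-1/3}\bigl(R^{2/3}A+\rho^{-4/3}E\bigr).
\end{equation}
\end{prop}

To state the second one, we split $g=g_-+g_0+g_+$ according to whether $g<E^{-30}$, $E^{-30}\le g\le E^{30}$ or $g>E^{30}$, and we set
\begin{equation}\label{defB}
B(g)=\|g_0\|_{L^3}+N^{-1/3}.
\end{equation}
For an admissible solution, Chebyshev's inequality and $U\le E$ give
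\begin{equation}\label{negl}
\|g_+\|_{L^2}\les E^{-15},\qquad |\{g_+\ne0\}|\les E^{-90},\qquad
\|w(t)\one_{g_+=0}\|_{L^3(S_{E^2}(z))}\les B(g).
\end{equation}

\begin{prop}\label{P3}
Let $v$ be admissible on $[-E^{3/2},0]$, and let $B=B(g)$ and $P=N^{101/100}$. Then, for all $z$,
\[
\int_{Q_1(0,z)}|\Pi|\,g\,dx\,dt\lea BEP^{-2/3}+B^3E^{2/3}P^{5/3}.
\]
\end{prop}

When $Z$ is bounded, the time average in Proposition \ref{P2} can be removed. This is done in Section \ref{S5}.

\begin{prop}\label{P4}
Let $v$ be admissible on $[-E^6,0]$. Assume that $Z\le1$ and $\|w(t)\|_{L^3(S_{E^2}(z))}\lea N^{-1/3}$ for all $z$ and all $t$ in this interval. Then $U_A\le N^{3.95}$ on $[-E^2,0]\times\R^3$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{GN2}, we have $\|v(t)\|_{L^4}^4\le C_0\sup_zZ(t,z)$. Hence $Z$ is unbounded, by Theorem \ref{LPS}. For large $j$, let $t_j$ be the first time at which $\sup_zZ=4^j$. Then $t_j\to2$. Set $B_j=B\bigl(2^{-j}g(2^{-j}\cdot)\bigr)$. Each value of $g$ contributes to $O(\log N)$ of these numbers, so that
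\begin{equation}\label{sumB}
\sum_{0\le j\le3N}B_j^3\les\log N .
\end{equation}

\step{The solution is admissible on $[0,t_N]$}
Integrating the local energy identity over horizontal planes gives
\[
\pa_tU-\pa_z^2U+2\int|\na v|^2dx_\h=-\pa_z\int(|v|^2+2\Pi)\,w\,dx_\h .
\]
Let
\[
\mathcal E(t,z)=U(t,z)+2\int_0^t\!\!\int_{\R^3}\Gamma(t-s,z-x_3)|\na v(s,x)|^2dx\,ds .
\]
Integrating $\mathcal E(t,\cdot)$ over $[z-2\la,z+2\la]$ shows that $v$ is admissible as long as $\mathcal E\le E$. By Duhamel's formula and the energy equality, for $t\ge1$,
\[
\mathcal E(t,z)\le C_0+2\sum_{j\ge0}\phi_j,\qquad
\phi_j=\int_{t-4^{-j}}^{t-4^{-j-1}}\!\!\int(|v|^2+|\Pi|)\,|w|\,|\pa_z\Gamma(t-s,z-x_3)|\,dx\,ds .
\]
Suppose that $\sup_z\mathcal E$ first reaches $E$ at a time $t\le t_N$. Then $t>1$. We fix $z$ and distinguish three ranges of $j$.

If $2^j\le E^{3/4}$, we use $w\in L^\infty_tL^3$ and $v\in L^4_tL^3$ to get $\phi_j\le C_02^j$.

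If $j>3N$, we use $\||v|^2+|\Pi|\|_{L^2}\le C_02^N$ and $U\le E$ to get $\phi_j\le C_0A\,2^{N-j/2}$.

For the other $j$, we move $(t,z)$ to the origin and rescale by $2^{-j}$. The new solution is admissible on $[-E^{3/2},0]$. Let $\rho=N^{1/2}$. Proposition \ref{P2}, with $B=M$, $R=E^{3/10}$, $\Theta=E^{7/10}$ and $m(R)\le2E$, gives
\begin{equation}\label{mrho}
m(\rho)\lea N^{1/2}E^{7/10}.
\end{equation}
Put $f=\Gamma(-s,x_3)^{1/2}v$ for $-1\le s\le-\frac14$, and let $d_j=\iint\Gamma|\na v|^2$ over this time interval. In the original variables these intervals are disjoint, so $\sum_jd_j\le E$. Tile the layer $n\le x_3\le n+1$ with boxes $\mathcal B$ whose base is a square of side $\rho$. Denote by $\alpha_{\mathcal B}$, $\alpha'_{\mathcal B}$, $\alpha''_{\mathcal B}$ the integrals over $[-1,-\frac14]\times\mathcal B$ of
\[
|f|^2,\qquad |\nh f|^2+\rho^{-2}|f|^2,\qquad |\pa_3f|^2+|f|^2 .
\]
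For some $c>0$, we have
\[
\max\alpha_{\mathcal B}\les m(\rho),\qquad
\sum\alpha'_{\mathcal B}\les d_j+E/N,\qquad
\sum(\alpha_{\mathcal B}+\alpha''_{\mathcal B})\les e^{-cn^2}E .
\]
Since $g_0$ does not depend on time, \eqref{GN3} and H\"older's inequality yield, on this layer,
\begin{align*}
\iint|f|^2g_0&\les\sum_{\mathcal B}\|g_0\|_{L^3(\mathcal B)}\,\alpha_{\mathcal B}^{1/2}(\alpha'_{\mathcal B})^{1/3}(\alpha''_{\mathcal B})^{1/6}\\
&\les e^{-cn^2/3}B_j\,m(\rho)^{1/3}E^{1/3}(d_j+E/N)^{1/3}.
\end{align*}
We sum over $n$, using $|\pa_z\Gamma|\les(1+|n|)\Gamma$. By \eqref{negl} and \eqref{basic}, the terms $|v|^2g_\pm$ contribute $O(1)$. The pressure is estimated on each layer by Proposition \ref{P3}. With \eqref{mrho}, we obtain
\[
\phi_j\lea N^{1/6}E^{17/30}B_j(d_j+E/N)^{1/3}+B_jEP^{-2/3}+B_j^3E^{2/3}P^{5/3}.
\]

We now add the three ranges. H\"older's inequality in $j$ and \eqref{sumB} give
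\[
E\lea C_0E^{3/4}+N^{1/2}E^{9/10}+E(N/P)^{2/3}+E^{2/3}P^{5/3}.
\]
All the powers of $N$ on the right are smaller than $5.095$, whereas $E=N^{5.1}$. This is absurd for large $N$. Thus $v$ is admissible on $[0,t_N]$.

\step{Conclusion}
By \eqref{sumB}, there is $j\in[N/2,N]$ with $B_j\lea N^{-1/3}$. Choose $z_j$ such that $Z(t_j,z_j)=4^j$, move $(t_j,z_j)$ to the origin and rescale by $2^{-j}$. The new solution is admissible on $[-E^6,0]$, it satisfies $Z\le1$ there, and $Z(0,0)=1$.

On any slab $S=S_{E^2}(z)$, \eqref{GN2} gives $\|v\|_{L^4(S)}\les E^{3/4}$. Hence, by \eqref{negl},
\[
\|w(t)\|_{L^3(S)}\les B_j+E^{3/4}E^{-90/12}\lea N^{-1/3}.
\]
Proposition \ref{P4} gives $U_A\le N^{3.95}$. Take $\eps=10^{-4}$ and $\La=AE^\eps$. By covering, $U_\La\le a^2$ with $a=CE^\eps N^{1.975}$. Thus the hypotheses of Proposition \ref{P1} hold with some $B\lea N^{-1/3}$, because
\[
B^6a\lea N^{-0.025}E^{\eps}\qquad\hbox{and}\qquad 9\eps\cdot5.1<0.025 .
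\]
We get $Z(0,0)<1$, a contradiction.
\end{proof}

\section{Proof of the estimate for the horizontal gradient}\label{S3}

This section contains the proof of Proposition \ref{P1}, and a consequence of it for the pressure.

On $Q_\La$ we have $\|v\|_{L^4_\h}^4\les E$. By \eqref{CZ}, it follows that $\|\Pi(t)\|_{L^2(S_1(z))}\les E$ for $|z|\le\La-2$. Lemma \ref{CKN}, applied with radius $E^{-3}$, then gives
\begin{equation}\label{crude}
|\na^kv|\le E^C\quad\hbox{on }Q_{7\La/8},\qquad 0\le k\le3 .
\end{equation}
We use the translation invariant norms
\[
[f]_b=\sup_{t,z}\ \sup_{\la\le\La}\la^{-1/2}\|f\|_{L^2_tL^b_x(Q_\la(t,z))},
\]
which satisfy
\begin{equation}\label{interp}
[f]_6\le\La^{1/3}\|f\|_{L^\infty}^{2/3}[f]_2^{1/3}.
\end{equation}
Set
\[
W_s=[\one_{Q_{s\La}}\na v]_6,\qquad D_s=[\one_{Q_{s\La}}\na\nh v]_2 .
\]
Admissibility gives $[\one_{Q_\La}\na v]_2\les A$. Hence $W_{3/4}\le E^C$ by \eqref{crude} and \eqref{interp}. Below, $\frac12\le s<s'\le\frac34$, and constants may depend on $s'-s$. The function $\Phi(x_3)$ is a cut-off at scale $\La$, equal to $1$ for $|x_3|\le\frac{s+s'}2\La$ and supported in $|x_3|<s'\La$.

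\step{The estimate of $D_s$}
Multiplying $(NS)$ by $-2\Delta_\h v$ and integrating over a horizontal plane, we get
\[
\pa_tZ-\pa_z^2Z+2\|\na\nh v\|_{L^2_\h}^2
=\pa_z\!\int\bigl(2\Pi\Delta_\h w-w|\nh v|^2\bigr)dx_\h
-2\sum_{k\le2}\sum_{i,j}\int\pa_kv^i\,\pa_iv^j\,\pa_kv^j\,dx_\h .
\]
The cubic terms with $i=3$ or $j=3$ contain the factor $\pa_kw$, which we integrate by parts in $x_k$. By the Cayley-Hamilton theorem, the remaining terms add up to $-\pa_3w\,(|\nh v^\h|^2-\det\nh v^\h)$, and there we move $\pa_3$ off $w$. After Young's inequality, this leads to
\begin{equation}\label{Zeq}
\pa_tZ-\pa_z^2Z+\|\na\nh v\|_{L^2_\h}^2\le C\|w\na v\|_{L^2_\h}^2+\pa_zF,
\end{equation}
with
\[
|F|\les\int|w||\nh v|^2dx_\h+\Bigl|\int\Pi\,\Delta_\h w\,dx_\h\Bigr| .
\]
For a cylinder $Q=Q_\la(t,z)\subset Q_{s\La}$, let
\[
\mathcal N(Q)=\la^{-1}\int_Q|w\na v|^2+\la^{-2}\int_{t-\la^2}^t\int_{z-\la}^{z+\la}|F| .
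\]
We claim that
\begin{equation}\label{NQ}
\mathcal N(Q)\le E^C\la^{1/2}\ \hbox{ if }\la\le1,\qquad
\mathcal N(Q)\lea(BW_{s'})^2+B(1+W_{s'})+E^{-1}.
\end{equation}
The first bound follows from \eqref{crude}. Indeed $\|w\na v\|_{L^2_\h}\le E^C$ and $|F|\les E^C+\|\nh\Pi\|_{L^2_\h}$, and $\nh\Pi$ has $L^2$ norm at most $E^C$ on unit slabs, as one sees by splitting $v\otimes v$ as in Lemma \ref{LCZ}.

For the second bound we may thus assume $\la\ge E^{-C}$. By H\"older's inequality and $Z\le4$,
\begin{equation}\label{prod}
[\one_{Q_{s'\La}}w\na v]_2\le BW_{s'},\qquad
\bigl\|\Phi|\nh v|^2\bigr\|_{L^1_tL^{3/2}([t-\la^2,t]\times S_{2\la}(z))}\les\la^2W_{s'} .
\end{equation}
This handles everything but the pressure. Since $\pa_3v$ is divergence free and $\pa_3w=-\dive_\h v^\h$, we have
\[
-\Delta\Pi=f_1+2\dive(w\pa_3v)\qquad\hbox{with}\quad |f_1|\les|\nh v|^2 .
\]
Write $\Pi=\Pi_1+\Pi_2+\Pi_3$, where
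\begin{gather*}
-\Delta\Pi_1=\Phi f_1,\qquad -\Delta\Pi_2=2\dive(\Phi w\pa_3v),\\
-\Delta\Pi_3=(1-\Phi)\sum\pa_i\pa_j(v^iv^j)-\Phi'\pa_3(w^2).
\end{gather*}
As $\|\Phi f_1\|_{L^1_\h}\les1$, \eqref{CZ} with $c=1$ and \eqref{prod} give
\[
\|\Delta_\h\Pi_1\|_{L^1_tL^{3/2}(Q)}\les\la^2(1+W_{s'}).
\]
The same inequality with $b=c=2$ gives
\[
\|\na\Pi_2\|_{L^2(Q)}\les\la^{1/2}BW_{s'}\log(2\La/\la).
\]
The source of $\Pi_3$ lies at a distance $\gtrsim\La$ from $Q$. Moving its derivatives onto $\Phi$ and the Newtonian kernel, and using $U\le E$, we find $\|\Delta_\h\Pi_3\|_{L^{3/2}_\h}\les E\La^{-8/3}$ on $Q$. We pair $\Delta_\h\Pi_1$ and $\Delta_\h\Pi_3$ with $w\in L^3$, and $\nh\Pi_2$ with $\nh w\in L^2_\h$. This proves \eqref{NQ}.

Now we test \eqref{Zeq} against cut-offs adapted to cylinders, and use $Z\le4$ and \eqref{NQ} with an intermediate value of $s$. We obtain
\begin{equation}\label{Ds}
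D_s\lea1+BW_{s'} .
\end{equation}

\step{The estimate of $W_s$}
Sobolev's inequality on slabs gives $[\one_{Q_{s\La}}\nh v]_6\les1+D_s$. It remains to estimate $\sigma=\pa_3v^\h-\nh w$. Its equation contains no pressure:
\[
(\pa_t-\Delta)\sigma=-\pa_3(v\cdot\na v^\h)+\nh(v\cdot\na w)=\nh F_1+F_2+\pa_3F_3,
\]
where, using $\pa_3v^\h\cdot\nh v^\h=\dive_\h(\pa_3v^\h\otimes v^\h)-v^\h\dive_\h\pa_3v^\h$,
\[
|F_1|\les|v||\na v|,\qquad |F_2|\les|v||\na\nh v|,\qquad |F_3|\le|w\na v| .
\]
The idea is to add horizontal viscosity on both sides. Let $K=a^{1/2}E^\eps$. Then
\begin{multline}\label{sigma}
(\pa_t-\pa_3^2-K^2\Delta_\h)(\Phi\sigma)=\nh(\Phi F_1)+\Phi F_2-(K^2-1)\Delta_\h(\Phi\sigma)\\
+\pa_3(\Phi F_3-2\Phi'\sigma)+\Phi''\sigma-\Phi'F_3 .
\end{multline}
We apply Duhamel's formula from time $t-\tau$, and average over $\tau\in[\eta_1^2/4,\eta_1^2]$, where $\eta_1=\La/K\le E^{-\eps}\La$. On $Q_{s\La}$, this only involves the values of $v$ in $Q_{s'\La}$. We cut the time integral into dyadic pieces $\tau\sim\eta^2$, with $\eta_0\le\eta\le\eta_1$ and $\eta_0=E^{-C}$, and a remainder $\tau\le\eta_0^2$.

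By \eqref{crude}, the remainder is bounded pointwise by $\eta_0^2$ times a fixed power of $E$. It is the difference of $\Phi\sigma$ and an average of translates of $\Phi\sigma$, so its $[\cdot]_2$ norm is $O(A)$. By \eqref{interp}, its $[\cdot]_6$ norm is $O(1)$ if $\eta_0$ is a small enough power of $E$.

Let $G_\eta$ be the product of $\eta^{-2}\one_{[\eta^2/4,\eta^2]}(\tau)$ and a normalized Gaussian of horizontal width $CK\eta$ and vertical width $C\eta$. Set $\mathcal A_\eta f=(G_\eta*|f|^2)^{1/2}$. Then
\begin{equation}\label{avg}
[\mathcal A_\eta f]_6\les[f]_6,\qquad [\mathcal A_\eta f]_6\les K^{-2/3}\eta^{-1}[f]_2 .
\end{equation}
The first bound is Minkowski's inequality. On cylinders with $\la\ge\eta$, the second one is Young's inequality, with $\|G_\eta\|_{L^1_tL^3_x}\les K^{-4/3}\eta^{-2}$. For $\la\le\eta$, it follows from
\[
\|G_\eta*|f|^2\|_{L^3_\h}\les\eta^{-2}(K\eta)^{-4/3}[f]_2^2 .
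\]

The piece $\tau\sim\eta^2$ of a source $\nh^k\pa_3^lf$ is bounded pointwise by $C\eta^{2-l}(K\eta)^{-k}G_\eta*|f|$. Moreover $G_\eta*|f|\les\mathcal A_\eta f$. Since $K\eta\le\La$ and $U_\La\le a^2$, we also have
\[
G_\eta*(|v||f|)\les a(K\eta)^{-1}\mathcal A_\eta f
\]
for $f$ supported in $Q_\La$. By \eqref{avg} and \eqref{prod}, each dyadic piece of the right-hand side of \eqref{sigma} therefore contributes at most a constant times
\[
aK^{-2}W_{s'}+aK^{-5/3}D_{s'}+K^{1/3}D_{s'}+K^{-2/3}(BW_{s'}+A/\La).
\]
The averaged initial value contributes $O(K^{-2/3}\eta_1^{-1}A)=O(K^{1/3})$. There are $O(\log E)$ pieces, and
\[
aK^{-2}=E^{-2\eps},\qquad BK^{1/3}\le E^{-\eps}.
\]
Combining this with \eqref{Ds}, through an intermediate value of $s$, we arrive at
\[
W_s\lea K^{1/3}+E^{-\eps}W_{s'} .
\]
As $W_{3/4}\le E^C$, a number of iterations depending only on $\eps$ gives $W_{5/8}\lea K^{1/3}$. Hence $BW_{5/8}\lea E^{-\eps}$.

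\step{End of the proof of Proposition \ref{P1}}
We test \eqref{Zeq} against $\Gamma(-t,z)$ times a cut-off which equals $1$ on $Q_{\La/4}$ and is supported in $Q_{\La/2}$. Summing over dyadic $\la\le\La/2$, and using both bounds of \eqref{NQ}, we get
\[
Z(0,0)\les\La^{-3}\int_{Q_\La}|\na v|^2+\sum_\la\mathcal N(Q_\la)\lea E^{-\eps}.
\]
This is less than $1$ for large $N$. \qed

\medskip
Since $g^3$ is integrable, many disjoint slabs cannot all violate the smallness condition of Proposition \ref{P1}. This gives the following lemma.

\begin{lem}\label{good}
Let $v$ be admissible on $[-L^2,0]$, and let $\delta>0$. There is $z_*$, with $|z_*|\les LE^{\frac14+\delta}$, such that for $t\in[-L^2/4,0]$ and $1<b<\infty$,
\[
L^{-1/b}\|\Pi(t)\|_{L^b(S_{L/4}(z_*))}\les_b E^{1+\delta}L^{-2+2/b}.
\]
\end{lem}

\begin{proof}
We may assume $L=1$ and $\delta<1$. Let $\eps=\delta/6$ and $\La=E^{\frac12+\eps}$. Among $O(E^{\frac14+\delta})$ adjacent slabs, one slab $S_1(z_*)$ satisfies $\|g\|_{L^3(S_1(z_*))}^3\le E^{-\frac14-\delta}$.

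Let $d=\min(1-|z-z_*|,\sqrt{1+t})$, and consider a point where $d^2Z$ is maximal on the closure of $Q_1(0,z_*)$. Suppose that this maximum exceeds $4\La^2$. We move the point to the origin and rescale so that $Z(0,0)=1$. Then $Z\le4$ on $Q_\La$. This contradicts Proposition \ref{P1} with $a=A$.

Hence $Z\les E^{1+2\eps}$ on $Q_{1/2}(0,z_*)$. There, \eqref{GN2} gives $\||v|^2\|_{L^b_\h}\les E^{1+\delta}$. We conclude by \eqref{CZ} with $c=1$.
\end{proof}

\section{Proof of the estimates which use the pressure}\label{S4}

Both proofs of this section compare the pressure at a given height with the pressure at the height $z_*$ of Lemma \ref{good}, by means of
\begin{equation}\label{third}
\pa_3\Pi=-\pa_tw+\Delta w-\dive(wv).
\end{equation}
The lemma is used with an arbitrarily small $\delta$. Given $L\ge16$ and a bump function $\varphi(x_3)$ supported near $0$, we denote by $\widetilde\varphi$ a bump function at scale $L$, supported in $|x_3-z_*|<L/4$, with the same integral as $\varphi$. We let $\Psi$ be the compactly supported primitive of $\varphi-\widetilde\varphi$. It is supported in $|x_3|\le H$ for some $H\lea LE^{1/4}$, and for any $\beta(x_\h)$,
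\begin{equation}\label{transfer}
\int\Pi\,\beta\varphi\,dx=\int\Pi\,\beta\widetilde\varphi\,dx-\int\pa_3\Pi\,\beta\Psi\,dx .
\end{equation}

\begin{proof}[Proof of Proposition \ref{P2}]
It suffices to estimate the energy around $x=0$. By covering, $m(4\varrho)\les m(\varrho)$ for all $\varrho$.

Let $\varrho\ge1$. Let $\beta$ be supported in $|x_\h|\le4\varrho$, with $|\beta|+\varrho|\na\beta|+|\na^2\beta|\les1$. Let $\Psi$ be supported in $|x_3|\le H$, where $1\le H\le E$, and be bounded together with two derivatives. We integrate \eqref{third} by parts against $\beta\Psi$. By H\"older's inequality, on the support of $\beta\Psi$,
\begin{gather*}
\int|w|\,dx\les B(\varrho^2H)^{2/3},\qquad \int w^2dx\les B^2(\varrho^2H)^{1/3},\\
\int_{-1}^0\!\int|w||v|\,dx\,dt\les B\varrho^{1/3}H^{2/3}m(\varrho)^{1/2}.
\end{gather*}
Therefore
\begin{equation}\label{column}
\Bigl|\int_{-1}^0\!\int\pa_3\Pi\,\beta\Psi\Bigr|\les BH^{2/3}\bigl(\varrho^{4/3}+\varrho^{-2/3}m(\varrho)^{1/2}\bigr).
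\end{equation}

Fix a nonnegative $\varphi\in C_c^\infty(]-2,2[)$ equal to $1$ on $[-1,1]$. Let
\[
\chi(x_\h)=(\rho^2+|x_\h|^2)^{1/2}\psi(x_\h/R),
\]
where $\psi$ equals $1$ on the unit disc and vanishes outside the disc of radius $2$. The Hessian of $\chi$ is nonnegative for $|x_\h|\le R$, is at least $c/\rho$ for $|x_\h|\le\rho$, and is $O(1/R)$ for $|x_\h|\ge R$. Testing the pressure equation against $\varphi\chi$ gives
\begin{multline*}
\int\varphi\,v^\h\otimes v^\h:\nh^2\chi=-\int\Pi\,\varphi\,\Delta_\h\chi+\int\pa_3\Pi\,\varphi'\chi\\
-2\int\varphi'\,w\,v^\h\cdot\nh\chi-\int\varphi''\chi\,w^2 .
\end{multline*}
We integrate over $t\in[-1,0]$. We apply \eqref{column}, and the bounds before it, with $\beta=\chi/R$, $\varrho=R$ and $H=2$. The last three terms are then bounded by a constant times
\[
BR^{7/3}+BR^{1/3}m(R)^{1/2}\les BR^{7/3}+m(R)/R .
\]

For the first term on the right, write $\Delta_\h\chi=\sum\varrho^{-1}\beta_\varrho$. Here $\varrho=2^k\rho$ ranges over $[\rho,2R]$, and each $\beta_\varrho$ is as above. We use \eqref{transfer} with $L=16(E\varrho/\Theta)^{1/2}$. The assumptions ensure that $16\le L$ and $\varrho\les L\les A$, so that Lemma \ref{good} applies and $H\le E$. Taking $b$ large in that lemma, we get
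\[
\varrho^{-1}\Bigl|\int\Pi\,\beta_\varrho\widetilde\varphi\,dx\Bigr|\lea\varrho^{-1}E(\varrho/L)^2\les\Theta .
\]
Since $H^{2/3}\lea A(\varrho/\Theta)^{1/3}$ and $m(\varrho)\le2E$, \eqref{column} gives
\[
\varrho^{-1}\Bigl|\int_{-1}^0\!\int\pa_3\Pi\,\beta_\varrho\Psi\Bigr|\lea B\Theta^{-1/3}\bigl(\varrho^{2/3}A+\varrho^{-4/3}E\bigr).
\]
Summing over the $O(\log E)$ values of $\varrho$ proves \eqref{virial} for the part of the energy due to $v^\h$. The part due to $w$ is $O(B^2\rho^{2/3})$, which is harmless.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
We take $z=0$. Let $\Omega=S_1\cap\{g_0\ge1/P\}$, so that $|\Omega|\les P^3\le E$. We first use \eqref{basic}, with $b=2$ for $g_+$, and with $b$ close to $1$ for the part of $g$ which is smaller than $1/P$. This shows that $S_1\setminus\Omega$ contributes $\lea E/P\le BEP^{-2/3}$.

Let $\ell=P^{-2/3}$, and let $\Pi_\ell$ be the convolution of $\Pi$ with a smooth product mollifier at scale $\ell$. By \eqref{basic},
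\[
\int_{Q_1}|\Pi-\Pi_\ell|\,g_0\les B\ell E=BEP^{-2/3}.
\]

Next we claim that
\begin{equation}\label{dtPi}
\int_{-2}^0\!\int_\Omega|\pa_t\Pi_\ell|\lea EA .
\end{equation}
We have
\[
\pa_t(v^iv^j)=-v\cdot\na(v^iv^j)-v^i\pa_j\Pi-v^j\pa_i\Pi-2\na v^i\cdot\na v^j+\dive\na(v^iv^j).
\]
By \eqref{basic}, on each set $[-2,0]\times S_1(n)$ the first four terms are $O(EA)$ in $L^1$, and $\na(v^iv^j)$ is $O(E)$ in $L^1$. The mollified kernel of $R_iR_j$ is $O((\ell+|x|)^{-3})$, and a derivative costs a factor $\ell^{-1}\le A$. Finally,
\[
\int_\Omega\frac{dx}{(\ell+|x-y|)^3}\les\log E\,\min\Bigl(\frac1{1+|y_3|},\frac E{(1+|y_3|)^3}\Bigr).
\]
Summing over $n$ proves \eqref{dtPi}.

We now average in time, over an interval whose length depends on the point. For $x\in\Omega$, let $\tau=(AP\,g_0(x))^{-1}$, so that $\tau\le1/A\le\ell^2$. Then
\[
\int_{-1}^0|\Pi_\ell(t,x)|\,dt\le\tau\int_{-2}^0|\pa_t\Pi_\ell(t,x)|\,dt+\int_{-1}^0\Bigl|\frac1\tau\int_{t-\tau}^t\Pi_\ell(t',x)\,dt'\Bigr|\,dt .
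\]
In the last term we use \eqref{transfer}, where $\beta\varphi$ is the mollifier centered at $x$ and $L=P$, and then \eqref{third}. Here $|\Psi^{(k)}|\les\ell^{-k}$ for $k\le2$. We obtain
\begin{equation}\label{point}
g_0(x)\int_{-1}^0|\Pi_\ell|\,dt\les\int_{-2}^0\Bigl(\frac{|\pa_t\Pi_\ell|}{AP}+g_0|\Pi_*|+AP\,g_0^2\,G_1+\ell^{-1}g_0\,G_2\Bigr)dt .
\end{equation}
In this formula, $\Pi_*$, $G_1$ and $G_2$ are functions of $(t,x_\h)$. They are horizontal mollifications, at scale $\ell$, of
\[
\int\Pi\,\widetilde\varphi\,dx_3,\qquad \int_{-H}^H|w|\,dx_3,\qquad \int_{-H}^H|w||v|\,dx_3 .
\]
Lemma \ref{good} gives $\|\Pi_*\|_{L^{3/2}_\h}\lea EP^{-2/3}$. By \eqref{negl} and $\|v\|_{L^3([-2,0]\times S_H)}\les AH^{1/3}$, we have
\[
\|G_1\|_{L^3_\h}\les BH^{2/3},\qquad \int_{-2}^0\|G_2\|_{L^{3/2}_\h}dt\les BH^{2/3}A .
\]
Indeed, $g_+$ only adds $O(E^{-15}\ell^{-1/3}H^{1/2})$ and $O(E^{-15}AH^{1/2})$ to these two norms.

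We integrate \eqref{point} over $\Omega$, and use \eqref{dtPi} and H\"older's inequality. The result is
\[
\int_{-1}^0\!\int_\Omega|\Pi_\ell|\,g_0\lea E/P+BEP^{-2/3}+AH^{2/3}\bigl(PB^3+P^{2/3}B^2\bigr).
\]
As $AH^{2/3}\lea E^{2/3}P^{2/3}$ and $B\ge P^{-1/3}$, the proposition follows.
\end{proof}

\section{Proof of the estimate for the energy in discs}\label{S5}

In this section we prove Proposition \ref{P4}. Let $\kappa=\frac{10}{11}$, and consider the property
\begin{equation}\label{Hmu}
U_\rho(t,x)\le\mu\,(\rho/A)^\kappa\qquad\hbox{for all }\rho\ge A,\ x\in\R^3,\ t\in[-T,0].
\end{equation}
It holds with $\mu=E$ and $T=E^6$. We show that, if it holds with $N^{3.95}\le\mu\le E$, then it also holds with $\mu/2$ and $T-E^4$. The proposition follows after $O(\log N)$ steps.

Fix $\rho\ge A$ and a point $(t,x)$ with $t\ge-T+E^4$. Put
\[
\xi=\rho/A,\qquad \nu=\mu\xi^\kappa,\qquad Y=\mu\xi^{\kappa/2}.
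\]
We must show that $U_\rho(t,x)\le\nu/2$. We may assume $\nu\le2E$, and then $\rho\le E$.

\step{The horizontal flux}
On a horizontal square $q$ of side $A$, we have
\[
\int_q|v|^3\les\|v\|_{L^2(q)}^2\bigl(\|\nh v\|_{L^2(q)}+A^{-1}\|v\|_{L^2(q)}\bigr).
\]
We sum over the squares which meet a disc $\mathcal D$ of radius $4\rho$. By \eqref{Hmu}, $Z\le1$, $U\le A^2$ and the Cauchy-Schwarz inequality, at every height and every time in $[-T,0]$,
\begin{equation}\label{cubic}
\int_{\mathcal D}|v|^3dx_\h\les\mu^{1/2}\nu^{1/2}=Y .
\end{equation}
Let $\mathcal D'$ be the concentric disc of radius $2\rho$, and let $1<k<\infty$. We claim that, for all $z$,
\begin{equation}\label{localPi}
\bigl\||v|^2+|\Pi|\bigr\|_{L^k(]z-\rho,z+\rho[;L^{3/2}(\mathcal D'))}\les_k\rho^{1/k}Y^{2/3}.
\end{equation}
The part of $v\otimes v$ in $\mathcal D\times]z-2\rho,z+2\rho[$ is handled by \eqref{cubic} and Lemma \ref{LCZ}. By \eqref{Hmu}, the rest produces a pressure which is $O(\nu\rho^{-2})$ pointwise. Since $\nu\rho^{-2/3}\le Y^{2/3}$, this proves \eqref{localPi}.

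\step{Comparison with a time average}
Set $K=N^{1/200}$ and
\[
\la^2=\frac{\rho\,\xi^{\kappa/2}}K,\qquad r=\frac\rho\la=(KA)^{1/2}\xi^{3/11}.
\]
Then $1\le\la\le\rho$, $\la^2Y/\rho=\nu/K$ and $K^3r^2\le\nu/N$.

Let $\psi(y_\h)$ be a cut-off at scale $\rho$, equal to $1$ for $|y_\h-x_\h|\le\rho$ and supported in $|y_\h-x_\h|\le2\rho$. The local energy identity gives
\begin{multline*}
(\pa_t-\pa_z^2)\int|v|^2\psi\,dy_\h\le\int\bigl(|v|^2\Delta_\h\psi+(|v|^2+2\Pi)\,v^\h\cdot\nh\psi\bigr)dy_\h\\
-\pa_z\int(|v|^2+2\Pi)\,w\,\psi\,dy_\h .
\end{multline*}
We apply Duhamel's formula from time $t-\tau$, and average over $\tau\in[\la^2/2,\la^2]$. For the sources we use \eqref{cubic}, \eqref{localPi} with $k$ large, $\|w\|_{L^3}\le M$ and $\|\pa_z\Gamma(\tau)\|_{L^{3/2}}\les\tau^{-2/3}$. This gives
\[
U_\rho(t,x)\lea m(2r)+\frac\nu{r^2}+\frac{\la^2Y}\rho+(\la Y)^{2/3},
\]
where $m$ refers to the solution translated to time $t$ and rescaled by $\la$. Since $\la Y\le r\nu$ and $K\le r^2\le\nu/N$, the last three terms are $O(\nu/K)$.

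\step{The estimate of the time average}
We apply Proposition \ref{P2} to the rescaled solution, with inner radius $2r$ and
\[
R=Kr,\qquad \Theta=\frac\nu{K^2r},\qquad B\lea N^{-1/3}.
\]
This is allowed because $R\le\Theta\le E/R$, $\la^2E^{3/2}\le E^4$ and $\la E\le E^2$. By \eqref{Hmu}, $m(R)\le2K^\kappa\nu$. Hence
\[
m(2r)\lea K^{\kappa-1}\nu+N^{-1/3}K^4A^{5/3}\xi^{10/11}+N^{-1/3}K^{7/3}E\,\xi^{6/11}\nu^{-1/3}.
\]
Recall that $A=N^{2.55}$ and $\nu\ge N^{3.95}\xi^{10/11}$. Altogether,
\[
U_\rho(t,x)\lea\nu\bigl(K^{-1/11}+K^4N^{-1/30}+K^{7/3}N^{-1/2}\bigr).
\]
Each term in the bracket is a negative power of $N$. Thus $U_\rho(t,x)\le\nu/2$ for large $N$, uniformly in $\mu$, $\rho$ and $(t,x)$. This completes the proof of Proposition \ref{P4}. \qed

\appendix
\section{Tool box on functional spaces}

We use two forms of the Gagliardo-Nirenberg inequality. On $\R^2$, for $1\le b<\infty$,
\begin{equation}\label{GN2}
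\bigl\||f|^2\bigr\|_{L^b}\les\|f\|_{L^2}^{2/b}\|\na f\|_{L^2}^{2-2/b}.
\end{equation}
On a box of height $1$ whose base is a square of side $\rho$,
\begin{equation}\label{GN3}
\|f\|_{L^3}^2\les\|f\|_{L^2}\bigl(\|\nh f\|_{L^2}+\rho^{-1}\|f\|_{L^2}\bigr)^{2/3}\bigl(\|\pa_3f\|_{L^2}+\|f\|_{L^2}\bigr)^{1/3}.
\end{equation}
The second one follows from $\|f\|_{L^6(\R^3)}\les\|\nh f\|_{L^2}^{2/3}\|\pa_3f\|_{L^2}^{1/3}$ by extension, interpolation and horizontal scaling.

\begin{lem}\label{LCZ}
The operator $T=R_iR_j$ is bounded on $L^k(\R_{x_3};L^b_\h)$ for $1<k,b<\infty$. Moreover, for $1<b<\infty$ and $1\le c\le b$,
\begin{equation}\label{CZ}
\|Tf\|_{L^b(S_\la)}\les\|f\|_{L^b(S_{2\la})}+\la^{1/b}\int_{|z|>2\la}|z|^{-1+\frac2b-\frac2c}\|f(\cdot,z)\|_{L^c_\h}\,dz .
\end{equation}
If $v$ is admissible on $[-2,0]$, then on any set $[-2,0]\times S_2(z)$, and for $1<b\le3$,
\begin{equation}\label{basic}
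\|v\|_{L^4_{t,x}}^2+\|v\|_{L^2_tL^6}^2+\|\Pi\|_{L^1_tL^b}+\|\na\Pi\|_{L^1_tL^{3/2}}+\|\na\Pi\|_{L^{4/3}_{t,x}}\les_bE .
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from the multiplier theorem in mixed norms \cite{Liz}. For \eqref{CZ}, we apply it to $f\one_{S_{2\la}}$. For the rest of $f$, the kernel is $O(|x|^{-3})$ and we use Young's inequality in $x_\h$.

In \eqref{basic}, the bounds for $v$ follow from \eqref{GN2} and Sobolev's inequality. For the pressure we use \eqref{CZ} with $c=1$. The local parts are bounded by H\"older's inequality. The far parts are summable because, on each unit slab, $|v|^2+|v||\na v|$ is $O(E)$ in $L^2_tL^1_x$.
\end{proof}

Finally we recall the $\eps$-regularity theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}, in the form of Lemma 2.2 of \cite{ESS}.

\begin{lem}\label{CKN}
There are constants $\eps_0>0$ and $c_k$ with the following property. If $(v,\Pi)$ is a smooth solution on $]-r^2,0]\times\{|x|<r\}$, and if
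\[
r^{-2}\int_{-r^2}^0\int_{|x|<r}\bigl(|v|^3+|\Pi|^{3/2}\bigr)dx\,dt<\eps_0,
\]
then $|\na^kv(0,0)|\le c_kr^{-k-1}$ for all $k\ge0$.
\end{lem}

\begin{thebibliography}{99}
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982).
\bibitem{CW} D. Chae and J. Wolf, On the Serrin-type condition on one velocity component for the Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 240 (2021).
\bibitem{CGZ} J.-Y. Chemin, I. Gallagher and P. Zhang, Some remarks about the possible blow-up for the Navier-Stokes equations, arXiv:1807.09939.
\bibitem{CZ} J.-Y. Chemin and P. Zhang, On the critical one component regularity for 3-D Navier-Stokes system, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{CZZ} J.-Y. Chemin, P. Zhang and Z. Zhang, On the critical one component regularity for 3-D Navier-Stokes system: general case, \emph{Arch. Ration. Mech. Anal.} 224 (2017).
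\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, $L_{3,\infty}$-solutions of Navier-Stokes equations and backward uniqueness, \emph{Russian Math. Surveys} 58 (2003).
\bibitem{FK} H. Fujita and T. Kato, On the Navier-Stokes initial value problem I, \emph{Arch. Ration. Mech. Anal.} 16 (1964).
\bibitem{GXZ} M. Guo, S. Xiong and C. Zhao, A critical one-component regularity criteria for the three-dimensional Navier-Stokes equations, arXiv:2609.34637.
\bibitem{HLLZ} B. Han, Z. Lei, D. Li and N. Zhao, Sharp one component regularity for Navier-Stokes, \emph{Arch. Ration. Mech. Anal.} 231 (2019).
\bibitem{KN} K. Kang and D. D. Nguyen, Local regularity criteria in terms of one velocity component for the Navier-Stokes equations, \emph{J. Math. Fluid Mech.} 25 (2023).
\bibitem{KRZ} I. Kukavica, W. Rusin and M. Ziane, An anisotropic partial regularity criterion for the Navier-Stokes equations, \emph{J. Math. Fluid Mech.} 19 (2017).
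\bibitem{KZ} I. Kukavica and M. Ziane, One component regularity for the Navier-Stokes equations, \emph{Nonlinearity} 19 (2006).
\bibitem{LZ} Y. Liu and P. Zhang, Critical one component anisotropic regularity for 3-D Navier-Stokes system, arXiv preprint, December 2017.
\bibitem{Liz} P. I. Lizorkin, Multipliers of Fourier integrals and bounds of convolution in spaces with mixed norms. Applications, \emph{Math. USSR Izv.} 4 (1970).
\bibitem{LYZ} W. Luo, Z. Yin and P. Zheng, On the critical one components regularity for the 3-D Navier-Stokes system in $L^p_T(\dot B^{\frac12+\frac2p}_{2,\infty})$ spaces, arXiv:2607.01587.
\bibitem{NP} J. Neustupa and P. Penel, Regularity of a suitable weak solution to the Navier-Stokes equations as a consequence of regularity of one velocity component, in \emph{Applied Nonlinear Analysis}, Kluwer/Plenum, 1999.
\bibitem{SS} G. Seregin and V. \v Sver\'ak, Navier-Stokes equations with lower bounds on the pressure, \emph{Arch. Ration. Mech. Anal.} 163 (2002).
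\bibitem{WWZ} W. Wang, D. Wu and Z. Zhang, Scaling-invariant Serrin criterion via one velocity component for the Navier-Stokes equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 41 (2024).
\end{thebibliography}

\end{document}
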